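\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand\proofname{\bf Proof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dof}{dof}

\begin{document}

\title{\LARGE\bf Spectral radius and (global) rigidity of graphs in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Fan, Huang and Lin found sharp spectral radius conditions for a $2$-connected (resp.\ $3$-connected) graph with minimum degree $\delta\geq 6$ and order $n\geq 2\delta+4$ to be rigid (resp.\ globally rigid) in the plane. In this paper, we solve the same problems in every dimension. For all $d\geq 2$, $\delta\geq d+1$ and $n\geq 2\delta-d+4$, we determine the unique graph of maximum spectral radius among the $d$-connected graphs of order $n$ and minimum degree at least $\delta$ that are not rigid in $\R^d$. For $\delta\geq d+2$, we do the same for the $(d+1)$-connected graphs that are not globally rigid in $\R^d$. The bounds on $\delta$ are best possible, and the bound on $n$ is needed for the extremal graphs to have minimum degree $\delta$. Both ranges are new even for $d=2$.

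\section{Introduction}

Rigidity theory asks whether the lengths of the bars in a bar-and-joint structure determine its shape. A \textit{framework} $(G,\mathbf p)$ in $\R^d$ consists of a finite simple graph $G=(V,E)$ and a map $\mathbf p:V\to\R^d$. It is \textit{generic} if its $d|V|$ coordinates are algebraically independent over $\mathbb Q$. We call $(G,\mathbf q)$ \textit{equivalent} to $(G,\mathbf p)$ if $\|\mathbf q(u)-\mathbf q(v)\|=\|\mathbf p(u)-\mathbf p(v)\|$ for all edges $uv$, and \textit{congruent} to it if this holds for all pairs of vertices. A framework is \textit{globally rigid} if all equivalent frameworks are congruent to it, and \textit{rigid} if all sufficiently close equivalent frameworks are. For generic frameworks, both properties depend only on $G$ and $d$ \cite{AR,Con,GHT}, so we may speak of graphs that are \textit{rigid} or \textit{globally rigid in $\R^d$}.

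The rigid graphs in $\R^2$ were characterized by Laman \cite{Laman} in 1970, but no combinatorial characterization is known for $d\geq 3$. Much work has therefore gone into sufficient conditions. In the plane, $6$-connectivity implies rigidity, by Lov\'asz and Yemini \cite{LY}, and global rigidity, by Jackson and Jord\'an \cite{JJ}. Vill\'anyi \cite{Vil} proved that $d(d+1)$-connectivity implies global rigidity in $\R^d$. Minimum degree conditions were studied by Krivelevich, Lew and Michaeli \cite{KLM}. Recently, Jord\'an, Liu and Vill\'anyi \cite{JLV} showed that a graph of order $n$ is rigid in $\R^d$ if its minimum degree is at least $n/2+d-1$, and that $(n+d)/2-1$ suffices when $n\geq 29d$.

Let $A(G)$ be the adjacency matrix of $G$. Its largest eigenvalue $\rho(G)$ is the \textit{spectral radius} of $G$. We study the following problem.

\begin{prob}\label{prob1}
How large must the spectral radius of a graph with given order and minimum degree be to force (global) rigidity in $\R^d$?
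\end{prob}

Apart from small complete graphs, rigid graphs in $\R^d$ are $d$-connected. Hendrickson \cite{Hen} showed that a globally rigid graph on at least $d+2$ vertices is $(d+1)$-connected and stays rigid when any one edge is deleted. So it is natural to assume these connectivities in Problem \ref{prob1}.

For $d=2$, Cioab\u a, Dewar and Gu \cite{CDG} gave conditions in terms of the algebraic connectivity, and Fan, Huang and Lin \cite{FHL} took up Problem \ref{prob1}. Write $B^{\kappa}_{n,\ell}$ for the disjoint union of $K_\ell$ and $K_{n-\ell}$ together with a matching of size $\kappa$ between them. They proved that, for minimum degree $\delta\geq 6$ and order $n\geq 2\delta+4$, the graph $B^2_{n,\delta+1}$ is the unique $2$-connected non-rigid graph of maximum spectral radius, and that $B^3_{n,\delta+1}$ plays the same role for $3$-connected graphs and global rigidity. Tang and Zhang \cite{TZ} later gave a spectral radius condition for packing spanning trees and spanning subgraphs rigid in $\R^2$, for $\delta\geq 6$ and $n\geq 3\delta$. In higher dimensions there are results for expanders and pseudorandom graphs \cite{KLM2}, but we know of no sharp spectral radius condition.

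In this paper, we extend both theorems of \cite{FHL} to all dimensions. Let $\nabla$ denote the join of graphs.

\begin{thm}\label{thm1}
Let $d\geq 2$, $\delta\geq d+1$ and $n\geq 2\delta-d+4$. Let $G$ be a $d$-connected graph of order $n$ with minimum degree at least $\delta$. If
$$\rho(G)\geq\rho\big(K_{d-2}\nabla B^2_{n-d+2,\,\delta-d+3}\big),$$
then $G$ is rigid in $\R^d$ unless $G\cong K_{d-2}\nabla B^2_{n-d+2,\,\delta-d+3}$.
\end{thm}

\begin{thm}\label{thm2}
Let $d\geq 2$, $\delta\geq d+2$ and $n\geq 2\delta-d+4$. Let $G$ be a $(d+1)$-connected graph of order $n$ with minimum degree at least $\delta$. If
$$\rho(G)\geq\rho\big(K_{d-2}\nabla B^3_{n-d+2,\,\delta-d+3}\big),$$
then $G$ is globally rigid in $\R^d$ unless $G\cong K_{d-2}\nabla B^3_{n-d+2,\,\delta-d+3}$.
\end{thm}

The order is not assumed to be large compared with the dimension. For $d=2$, the theorems replace $\delta\geq 6$ by $\delta\geq 3$ and $\delta\geq 4$, respectively, and $n\geq 2\delta+4$ by $n\geq 2\delta+2$. For $n<2\delta-d+4$, the exceptional graphs are undefined or have minimum degree less than $\delta$. The other bounds are sharp as well.

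\begin{thm}\label{thm3}
The exceptional graph in Theorem \ref{thm1} (resp.\ Theorem \ref{thm2}) satisfies the hypotheses, has minimum degree $\delta$, and is not rigid (resp.\ not globally rigid) in $\R^d$. Moreover, the theorem fails for $\delta=d$ (resp.\ $\delta=d+1$), for every $d\geq 2$ and every $n\geq 2\delta-d+4$.
\end{thm}

For these two excluded values of $\delta$, the degree condition already follows from the connectivity. We do not determine the extremal graphs there.

The proofs in \cite{FHL} rest on a partition condition that is specific to the plane. We count degrees of freedom one vertex at a time instead, following Vill\'anyi \cite{Vil}, and combine this with the duality theorem of Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL}. This bounds from below the number of non-edges in large induced subgraphs. A rounding argument then transfers these bounds to the Perron vector.

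\section{Proof of Theorem \ref{thm1}}

The lemmas of this section are stated so that they also apply to global rigidity. For a graph $G$ with vertex set $V$ and order $n$, we denote its complement by $H$, and the size and maximum degree of $H$ by $e(H)$ and $\Delta$. We put
$$m=n-d+2,\qquad t=n-d-1,\qquad \tau=\tau(G)=n-\omega(G),$$
where $\omega(G)$ is the clique number. A vertex $w$ is \textit{simplicial} if $N_G(w)$ is a clique, in which case $\deg_H(w)\geq\tau$. We write $y_+=\max\{y,0\}$, and $z(U)=\sum_{u\in U}z_u$ for a vector $z$.

Let $\rk_d(G)$ be the rank of $E(G)$ in the generic $d$-dimensional rigidity matroid. A pair $u,v$ is \textit{linked} in $G$ if $\rk_d(G+uv)=\rk_d(G)$, and $G$ is \textit{closed} if all linked pairs are adjacent. Joining all linked pairs gives the \textit{closure} of $G$, a closed graph of the same rank. For $n\geq d$, put
$$\dof_d(G)=dn-\binom{d+1}{2}-\rk_d(G),\qquad \rk^*_d(G)=e(H)-\dof_d(G).$$
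Then $\dof_d(G)\geq 0$, with equality if and only if $G$ is rigid \cite{AR}. Adding an edge to $G$ does not increase $\rk_d^*(G)$, so $0\leq \rk^*_d(G)\leq e(H)$. We omit the subscript $d$ when it is clear. The first lemma is the rank form of the $0$- and $1$-extension operations.

\begin{lem}[See \cite{W96}]\label{lem:ext}
Let $n\geq d+1$ and $w\in V$. Then $\rk(G)\geq \rk(G-w)+\min\{\deg_G(w),d\}$. If $\deg_G(w)\geq d+1$ and two neighbors of $w$ are not linked in $G-w$, then $\rk(G)\geq\rk(G-w)+d+1$.
\end{lem}

The number $\rk^*(G)$ is the rank of $E(H)$ in the dual of the rigidity matroid of $K_n$, which has the following description.

\begin{lem}[See \cite{BDGGL} and {\cite[Theorem 1.1]{JT}}]\label{lem:dual}
Let $t\geq 1$, and choose generic vectors $y_v\in\R^t$ for $v\in V$. Then $\rk^*(G)$ is the dimension of the span of the products $y_uy_v\in\mathrm{Sym}^2(\R^t)$ with $uv\in E(H)$.
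\end{lem}

We call $G$ \textit{$3$-admissible} (in $\R^d$) if it has the following two properties.
\begin{itemize}
\item[(A1)] $G$ has no induced $K_{d+2}-e$. Equivalently, a vertex outside a maximal clique has at most $d-1$ neighbors in that clique.
\item[(A2)] If $w$ is not simplicial, then no two non-adjacent neighbors of $w$ are linked in $G-w$, and every rigid induced subgraph of $G-w$ is complete.
\end{itemize}
We call $G$ \textit{$2$-admissible} if, in addition, every rigid induced subgraph of $G$ is complete. Both properties pass to induced subgraphs, and closed graphs are $2$-admissible. Throughout, $\kappa\in\{2,3\}$. A non-complete $\kappa$-admissible graph on at least $d$ vertices has $\dof\geq 3-\kappa$.

If $G$ is $3$-admissible and $n\geq d+1$, then Lemma \ref{lem:ext} gives
\begin{equation}\label{eq:dof}
\dof(G)-\dof(G-w)\leq
\begin{cases}
(d-\deg_G(w))_+&\text{for every $w$},\\
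-1&\text{if $w$ is not simplicial and $\deg_G(w)>d$}.
\end{cases}
\end{equation}
Since $\deg_G(w)+\deg_H(w)=d+t$, it follows that
\begin{equation}\label{eq:inc}
\rk^*(G)-\rk^*(G-w)\geq
\begin{cases}
\min\{\deg_H(w),t\}&\text{for every $w$},\\
\min\{\deg_H(w)+1,t\}&\text{if $w$ is not simplicial}.
\end{cases}
\end{equation}

Given a maximal clique $C$ with $|C|\geq d$, we write
$$S=V\setminus C,\qquad p=|S|,\qquad q=|C|-d+1,$$
so that $p+q=m-1$. By (A1), each $u\in S$ has at least $q$ non-neighbors in $C$. We call $u$ \textit{tight} if it has exactly $d-1$ neighbors in $C$. We call it \textit{full} if $\deg_H(u)=q$, that is, if it is tight and adjacent to all other vertices of $S$.

\begin{lem}\label{lem:local}
Let $G$ be $\kappa$-admissible, and let $C$ be a maximal clique with $|C|\geq d$.
\begin{itemize}
\item[(i)] Two adjacent tight vertices with different neighborhoods in $C$ have at most $\kappa-2$ tight common neighbors.
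\item[(ii)] Let $C'$ be a maximal clique with $|C\cap C'|=d-1-i$, where $i\in\{0,1\}$, and let $y\notin C\cup C'$. Then $y$ has at most $d+\kappa-2+2i$ neighbors in $C\cup C'$, and no $d+1$ of them form a clique.
\end{itemize}
\end{lem}

\begin{proof}
(i) Adding the two vertices to $C$ gives a graph with $\dof\leq 1$. Now add their tight common neighbors one at a time. When it is added, each of them has degree at least $d+1$ and is not simplicial. By \eqref{eq:dof}, there are at most $1-(3-\kappa)$ of them.

(ii) Suppose that a clique $K\subseteq C\cup C'$ meets both $C\setminus C'$ and $C'\setminus C$. By (A1), the clique $K\cup(C\cap C')$ has at most $d-1$ vertices in each of $C$ and $C'$, so $|K|\leq d-1+i\leq d$. Since $y$ has at most $d-1$ neighbors in each of $C$ and $C'$, the last assertion follows.

Put $\ell=\kappa-2+2i$, and suppose that $y$ has at least $d+\ell+1$ neighbors in $C\cup C'$. At least $\ell+2$ of them lie in $C'\setminus C$. Let $R$ consist of $\ell$ of these. Adding the vertices of $C'\setminus(C\cup R)$ to $C$ gives $\dof\leq (1+i)+i$ by \eqref{eq:dof}. Next add $y$, and then the vertices of $R$. Each of these $\ell+1$ vertices has degree at least $d+1$ and is not simplicial when it is added. For $u\in R$, this holds because $u$ is adjacent to $y$ and to the at least $d$ vertices of $C'\setminus R$, not all of which are adjacent to $y$. The resulting graph has $\dof\leq 2i-\ell=2-\kappa$, a contradiction.
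\end{proof}

\begin{lem}\label{lem:clique}
Let $G$ be $3$-admissible, and let $C$ be a maximal clique with $|C|\geq d$ and $p\geq 3$. If every clique meeting $S$ has at most $\max\{p,4\}+d-3$ vertices, then
$$\rk^*(G)\geq p(q+2)-6.$$
\end{lem}

\begin{proof}
We use induction on $p$. If $p=3$, add the vertices of $S$ to $C$ one at a time. By \eqref{eq:inc}, they increase $\rk^*$ by at least $q-1$, $q$ and $q+1$. Indeed, if the last vertex is full, then it has degree $d+1$ and so is not simplicial.

Let $p\geq 4$, so that $t\geq q+2$. A vertex $w\in S$ with $\deg_H(w)=q+1$ has degree $p+d-3$, and hence is not simplicial. Thus
$$\rk^*(G)\geq\rk^*(G-w)+q+2\quad\text{for every non-full } w\in S.$$
Such a vertex exists, since otherwise Lemma \ref{lem:local}(i) would put $S$ in a clique of size $p+d-1$. We are done by induction if $p=4$, or if no clique of size $p+d-3$ meets $S$.

So let $p\geq 5$, and let $C'$ be such a clique. It is maximal, and it has at least $p-2$ vertices in $S$. It is also unique. A second one would share a vertex $u\in S$ with $C'$, and by (A1) their union would have at least $2(p+d-3)-(d-1)>p+d-1$ vertices, whereas $\deg_G(u)\leq p+d-2$. Hence induction applies if $X=C'\cap S$ contains a non-full vertex.

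Suppose that all vertices of $X$ are full. They have the same neighborhood in $C$: this follows from Lemma \ref{lem:local}(i) if $|X|\geq 4$, and from $|C'\cap C|\geq d-1$ if $|X|=3$. Therefore $|C\cap C'|=d-1$ and $S=X\cup\{y_1,y_2\}$. The graph $G[C\cup C']$ has $\dof\leq 1$, and so $\rk^*\geq (p-2)q-1$. By Lemma \ref{lem:local}(ii) and \eqref{eq:dof}, each $y_i$ has at most $d+1$ neighbors in $C\cup C'$, and one of them, say $y_2$, has at most $d$.

Add $y_1$ and then $y_2$. Each has degree at most $d+1$ when it is added, and is not simplicial in case of equality. For $y_2$, this is because it is then adjacent to $X$ and to a vertex of $C\setminus C'$. By \eqref{eq:inc},
$$\rk^*(G)\geq (p-2)q-1+(p+q-3)+(p+q-2)=p(q+2)-6.$$
This completes the proof.
\end{proof}

When $\Delta$ is small, deleting a vertex gains too little, and we raise the dimension instead. The reduction below is a variant of an operation of Jackson and Tanigawa \cite[Section 3.1]{JT}.

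\begin{lem}\label{lem:lift}
Let $G$ be non-complete and $2$-admissible in $\R^d$. Suppose that $m\geq 6$ and $\Delta\leq h-2$, where $h=\lceil m/2\rceil$. Then there is a graph $G'$ on $V$, closed in $\R^{d+1}$, such that $\tau(G')\geq m/2$ and
$$\rk^*_d(G)\geq\rk^*_{d+1}(G')+\max\{h,\,m-2-\Delta\}.$$
\end{lem}

\begin{proof}
Applying (A1) to a maximum clique gives $\tau\geq m-1-\Delta\geq h$. Build a maximal independent set $u_1,u_2,\ldots$ of $H$ greedily, each time choosing a vertex with the largest number $s_i$ of $H$-neighbors that are not $H$-neighbors of an earlier vertex. Then $t/2\geq\Delta\geq s_1\geq s_2\geq\cdots$ and $\sum s_i\geq\tau$. Take the largest $\ell$ for which $Q=N_H(u_1)\cup\cdots\cup N_H(u_\ell)$ has at most $t$ vertices. We claim that
$$|Q|\geq\max\{h,\,m-2-\Delta\}.$$
This is clear if $u_\ell$ is the last vertex. Otherwise $\ell\geq 2$, $|Q|+s_{\ell+1}\geq m-2$ and $s_{\ell+1}\leq\min\{\Delta,|Q|/2\}$. Hence $|Q|\geq m-2-\Delta$, which is at least $h$ for even $m$. Also $|Q|\geq 2(m-2)/3$, which exceeds $h-1$ for odd $m\geq 7$.

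For $w\in Q$, let $i(w)$ be the least $i$ with $u_iw\in E(H)$. Let $G_0$ be obtained from $G$ by adding the $|Q|$ edges $u_{i(w)}w$, and let $H_0$ be its complement. Take generic vectors $y_0$ and $y_v$ $(v\in V)$ in $\R^t$. For $\varepsilon>0$, put $y'_{u_i}=y_0+\varepsilon^{\ell+1-i}y_{u_i}$ for $i\leq\ell$, and $y'_v=y_v$ for all other vertices. By Lemma \ref{lem:dual}, the products $y'_uy'_v$ with $uv\in E(H)$ span a space of dimension at most $\rk^*_d(G)$. As $\varepsilon\to 0$, we have
$$y'_{u_{i(w)}}y'_w\to y_0y_w,\qquad \varepsilon^{-(\ell+1-i)}\big(y'_{u_i}-y'_{u_{i(w)}}\big)y'_w\to y_{u_i}y_w\quad (i(w)<i\leq \ell).$$
So the products $y_0y_w$ $(w\in Q)$ and $y_uy_v$ $(uv\in E(H_0))$ also span a space of dimension at most $\rk^*_d(G)$. The former are independent because $|Q|\leq t$, and they vanish in $\mathrm{Sym}^2(\R^t/\langle y_0\rangle)$. The images of the latter in that space have rank $\rk^*_{d+1}(G_0)$ by Lemma \ref{lem:dual}. Thus
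$$\rk^*_d(G)\geq|Q|+\rk^*_{d+1}(G_0).$$
Equivalently, $\dof_{d+1}(G_0)\geq\dof_d(G)$, and $\dof_d(G)\geq 1$. Hence the closure $G'$ of $G_0$ in $\R^{d+1}$ is non-complete and satisfies the required inequality.

Suppose that $p=\tau(G')\leq h-1$, and let $C$ be a maximum clique of $G'$. By (A1) in $\R^{d+1}$, each vertex outside $C$ has at least $m-2-p\geq h-2\geq\Delta$ non-neighbors in $C$. So equality holds throughout, $m$ is odd, $p=h-1\geq 3$, and all vertices outside $C$ are full. By Lemma \ref{lem:local}(i) with $\kappa=2$, they have the same neighborhood in $C$. Then some vertex of $C$ has $p>\Delta$ non-neighbors, a contradiction.
\end{proof}

Put $g(m)=\lfloor (m+1)^2/4\rfloor-6$. Note that $g(m)-g(m-1)=\lceil m/2\rceil$ and $g(m)-g(m-2)=m$.

\begin{lem}\label{lem:edges}
Let $G$ be $3$-admissible with $m\geq 5$ and $\tau\geq (m+1)/2$, and let $h=\lceil m/2\rceil$.
\begin{itemize}
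\item[(i)] If $G$ is $2$-admissible, then $\rk^*(G)\geq g(m)$, and so $e(H)\geq g(m)+1$.
\item[(ii)] In any case, $e(H)\geq g(m)-\min\{2,(h-1-\Delta)_+\}$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $m$, for all dimensions at once. If $m=5$, then $t=2$ and $\tau\geq 3$. Twice deleting a vertex that has a non-neighbor, we get $\rk^*(G)\geq 2+1=g(5)$ from \eqref{eq:inc}.

Let $m\geq 6$, so that $t\geq h$. If $\tau=\lceil (m+1)/2\rceil$, then a maximum clique has $p=\tau$ and $1\leq q\leq p-2$. Lemma \ref{lem:clique} gives $\rk^*(G)\geq p(m+1-p)-6=g(m)$. So we may assume that $\tau\geq\lceil (m+1)/2\rceil+1\geq h+1$. Then the induction hypothesis applies to $G-w$ for every $w$.

(i) If $\Delta\geq h-1$, take $w$ with $\deg_H(w)=\Delta$. Either $w$ is not simplicial or $\Delta\geq\tau$, so \eqref{eq:inc} gives $\rk^*(G)\geq g(m-1)+h=g(m)$. If $\Delta\leq h-2$, apply the induction hypothesis in $\R^{d+1}$ to the graph $G'$ of Lemma \ref{lem:lift}.

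(ii) First suppose that $G$ has a simplicial vertex $w$. If $\deg_H(w)\geq h+2$, then $e(H)\geq h+2+g(m-1)-2=g(m)$. Otherwise $\deg_H(w)=\tau=h+1$, $m$ is odd, and $N_G(w)\cup\{w\}$ is a maximum clique with $p=h+1\geq 5$ and $q=h-3\geq 1$. If all vertices of $S$ were full, Lemma \ref{lem:local}(i) would give a larger clique. So some vertex of $S$ has degree at least $q=\lceil (m-1)/2\rceil-2$ in $H-w$. By induction, $e(H)\geq h+1+g(m-1)-1=g(m)$.

Now suppose that no vertex is simplicial, and take $w$ with $\deg_H(w)=\Delta$. By (A2), $G-w$ is $2$-admissible. By \eqref{eq:inc} and (i),
$$e(H)\geq\rk^*(G-w)+\min\{\Delta+1,h\}\geq g(m)-(h-1-\Delta)_+.$$
This suffices unless $\Delta\leq h-4$. In that case $m\geq 9$, and Lemma \ref{lem:lift} and (i) give $\rk^*(G-w)\geq g(m-2)+m-3-\Delta$. Hence $e(H)\geq g(m-2)+m-2=g(m)-2$.
\end{proof}

For $\kappa\leq\ell\leq m-\kappa$, write $\Gamma^\kappa_\ell=K_{d-2}\nabla B^\kappa_{m,\ell}$.

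\begin{lem}\label{lem:move}
If $\kappa\leq a<\ell<m-a$, then $\rho(\Gamma^\kappa_\ell)<\rho(\Gamma^\kappa_a)$.
\end{lem}

\begin{proof}
Each of the two cliques of $B^\kappa_{m,\ell}$ has a vertex not covered by the matching. Choose the clique on which the Perron vector of $\Gamma_\ell^\kappa$ has the smaller sum (either one in case of a tie), and move such a vertex from it to the other clique. This strictly increases the Rayleigh quotient, so $\rho(\Gamma^\kappa_\ell)<\max\{\rho(\Gamma^\kappa_{\ell-1}),\rho(\Gamma^\kappa_{\ell+1})\}$. Hence the maximum over $a\leq\ell\leq m-a$ is attained only at the ends, and $\Gamma^\kappa_a\cong\Gamma^\kappa_{m-a}$.
\end{proof}

The next lemma is the common core of Theorems \ref{thm1} and \ref{thm2}.

\begin{lem}\label{lem:key}
Let $d\geq 2$, $\delta\geq d+\kappa-1$ and $n\geq 2\delta-d+4$. Let $G$ be a non-complete, $\kappa$-admissible, $(d+\kappa-2)$-connected graph of order $n$ with minimum degree at least $\delta$. If $\rho(G)\geq\rho(\Gamma^\kappa_{\delta-d+3})$, then $G\cong\Gamma^\kappa_{\delta-d+3}$.
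\end{lem}

\begin{proof}
Put
$$a=\delta-d+3,\quad b=n-\delta-1,\quad c=d-2,\quad x=b-a,\quad r=\kappa+3,\quad s=\kappa+\frac{x^2}{4}.$$
Then $a\geq\kappa+2$, $x\geq 0$, $m=a+b$ and $\Delta\leq b$. Suppose to the contrary that $G\not\cong\Gamma^\kappa_a$.

{\flushleft\bf Claim 1.} Let $C$ be a maximal clique with $|C|\geq d$, and let $S'\subseteq S$ satisfy $|S\setminus S'|\leq (a-r)_+$. Then $e(H[C\cup S'])\geq |S'|(q+2)-r$.

\medskip
Since $q\leq b$, we have $p\geq a-1$, and so $|S'|\geq 3$. Also $\dof(G[C\cup S'])\geq 3-\kappa$. If the claim fails, then by Lemma \ref{lem:clique} some maximal clique $C'\neq C$ of $G$ has at least $|S'|+d-2$ vertices in $C\cup S'$. Thus $|C\cap C'|=d-1-i$ with $i\in\{0,1\}$, and $Y=V\setminus(C\cup C')$ has at most $|S\setminus S'|+1-i$ vertices.

If $Y\neq\emptyset$, then Lemma \ref{lem:local}(ii) gives $\delta\leq d+\kappa-2+2i+|Y|-1$, and so
$$a\leq\kappa+1+i+|S\setminus S'|.$$
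If $S'=S$, then $i=0$, and this contradicts $a\geq\kappa+2$. If $S'\neq S$, it contradicts $|S\setminus S'|\leq a-r$. Hence $V=C\cup C'$. We have $i=1$, since otherwise $C\cap C'$ is a vertex cut of size $d-1$ by (A1).

By (A1) again, the edges between $C\setminus C'$ and $C'\setminus C$ form a matching. The degree condition shows that both sets have at least $a-1>\kappa$ vertices. The matching has at least $\kappa$ edges by connectivity, and at most $\kappa$ edges by Lemma \ref{lem:local}(i). So both sets contain an unmatched vertex, and therefore have at least $a$ vertices. Thus $G\cong\Gamma^\kappa_\ell$ with $a<\ell<b$, contrary to Lemma \ref{lem:move}. This proves Claim 1.

\medskip
Put $\mu=\rho(G)+1$ and $\theta=n-\mu>0$. Since $K_{b+c}$ is a proper subgraph of the connected graph $\Gamma^\kappa_a$, we have $\mu>b+c$ and $\theta<a$. Let $z$ be the Perron vector of $G$ with $z(V)=\mu$. Put $f=\one-z$, where $\one$ is the all-ones vector. The eigenvalue equation becomes
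\begin{equation}\label{eq:eig}
A(H)z=\mu f.
\end{equation}
In particular $0<z_v\leq 1$ and $f_v\leq b/\mu$ for all $v$, and $f(V)=\theta$. Define
$$D=\frac{\mu\theta}{m-\theta},\qquad D_0=\frac{2(ab-\kappa)}{m}=\frac m2-\frac{2s}{m}.$$

{\flushleft\bf Claim 2.} We have $D\leq D_0$, and
\begin{align}
\theta\mu^2&\leq ab(\mu+c)-2\kappa c,\label{eq:cubic}\\
2e(H)&\leq\theta(\mu+\Delta)=D(m-\theta)+\theta\Delta.\label{eq:hsf}
\end{align}

Every vector $y$ satisfies $y^T(A(\Gamma^\kappa_a)+I)y\leq\mu y^Ty$. Let $y$ be $m/(\mu-c)$ on $K_c$ and $1$ elsewhere. This gives $\mu m^2/(\mu-c)-\mu m\leq 2(ab-\kappa)$, which is $D\leq D_0$ because $\mu-c=m-\theta$.

For $c>0$, let $y$ be $1$, $c/(\mu-a)$ and $c/(\mu-b)$ on $K_c$, $K_a$ and $K_b$, respectively. After multiplying by $(\mu-a)(\mu-b)/c$, we obtain
$$c(\mu^2-ab)-\mu(\mu-a)(\mu-b)+2\kappa c\leq 0.$$
This also holds for $c=0$, and it is equivalent to \eqref{eq:cubic}.

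Finally, summing \eqref{eq:eig} gives $\mu\theta=\sum_v\deg_H(v)z_v\geq 2e(H)-\Delta\theta$. This is \eqref{eq:hsf}, a form of the bound of Hong, Shu and Fang \cite{HSF} and Nikiforov \cite{Nik}. Claim 2 follows.

\medskip
We divide the rest of the proof into three cases.

{\flushleft\bf Case 1.} $\tau<m/2$.

\medskip
Let $C$ be a maximum clique. Then $|C|\geq d$, $p=a+j$ and $q=b-j-1$, where $-1\leq j<x/2$. Let $T$ be the set of tight vertices. For $u\in S$, let $q+\varepsilon_u$ and $\varepsilon'_u$ be the numbers of non-neighbors of $u$ in $C$ and in $S\setminus\{u\}$. By $\Delta\leq b$ and Claim 1,
\begin{equation}\label{eq:excess}
\varepsilon_u+\varepsilon'_u\leq j+1,\qquad \sum_{u\in S}\Big(\varepsilon_u+\frac{\varepsilon'_u}{2}\Big)\geq 2p-r.
\end{equation}
If $j=-1$, this gives $0\geq 2(\kappa+1)-r=\kappa-1$, which is false.

Suppose that $j=0$. Then every edge of $H[S]$ has both ends in $T$, and \eqref{eq:excess} gives $|T|\leq 2(r-a)\leq 2$. Moreover, if $|T|=2$, then the two tight vertices are non-adjacent. Order $C$ as $w_1,w_2,\ldots$ by non-increasing $z$. Replace the neighborhood in $C$ of each $u\in S$ by the initial segment of the same size, which is $d-2$ or $d-1$. By the Rayleigh principle, the new graph $G^*$ has $\rho(G^*)\geq\rho(G)$.

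If $|T|\leq 1$, then $G^*$ is a proper subgraph of $\Gamma^2_a$. If $T=\{u,v\}$, then the Perron vector $y$ of $G^*$ satisfies $(\rho(G^*)+1)(y_{w_{d-1}}-y_{w_d})=2y_u$, so $y_{w_{d-1}}<y_{w_d}+y_u$. Hence $G^*-vw_{d-1}+vw_d+uv\cong\Gamma^2_a$ has larger spectral radius than $G^*$. In both situations $\rho(G)<\rho(\Gamma^2_a)\leq\rho(\Gamma^\kappa_a)$, a contradiction.

From now on $j\geq 1$. We first show that
\begin{equation}\label{eq:T}
|T|\leq 2j+\kappa+2.
\end{equation}
Each vertex of $T$ has at most $j+1$ non-neighbors in $T$. So \eqref{eq:T} holds if $G[T]$ is disconnected. By Lemma \ref{lem:local}(i), it also holds if two adjacent tight vertices have different neighborhoods in $C$. In the remaining case we may assume $T\neq\emptyset$, and all tight vertices have the same neighborhood $Z$ in $C$. By (A1), $T\cup Z$ is a maximal clique. Since $Z$ is not a vertex cut, there is a vertex $y\in S\setminus T$. Lemma \ref{lem:local}(ii) gives $b\geq\deg_H(y)\geq b-j+|T|-\kappa$, and \eqref{eq:T} follows.

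Put $q'=b-j$, and let
$$E_1=\sum_{u\in S}z_u(\varepsilon_u-1),\qquad E_2=\sum_{u\in S}(\varepsilon_u-1+z_u\varepsilon'_u).$$
Sum \eqref{eq:eig} over $C$ and over $S$. Since $\deg_H(v)\leq p$ for $v\in C$, we get
$$\mu f(C)+q'f(S)=pq'+E_1,\qquad \mu f(S)+pf(C)\geq pq'+E_2.$$
Multiply these by $\mu-p$ and $\mu-q'$, respectively, and add. As $2\mu-m+\theta=\mu+c$, this yields
\begin{equation}\label{eq:lin}
\theta\mu^2\geq pq'(\mu+c)+(\mu-p)E_1+(\mu-q')E_2.
\end{equation}

The eigenvalue equation at a vertex of $S$ with largest entry gives $(\mu-p)z_u\leq d-1$ for all $u\in S$. Hence $(\mu-p)E_1\geq-(c+1)|T|$. Put $\eta=1-b/\mu$ and $W=\sum_{u\in S\setminus T}(\varepsilon_u-1)\geq 0$. Then $z_u\geq\eta$ for all $u$. Since $p\geq r$, \eqref{eq:excess} gives $W+e(H[S])\geq|T|$. Therefore
$$E_2\geq W-|T|+2\eta\, e(H[S])\geq-(1-2\eta)_+|T|.$$
Note that $pq'=ab+j(x-j)\geq ab+j(j+1)$ and $\mu-q'=\mu\eta+j$. So \eqref{eq:cubic} and \eqref{eq:lin} imply
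$$j(j+1)(\mu+c)+2\kappa c\leq |T|(c+L),\qquad\text{where } L=1+(\mu\eta+j)(1-2\eta)_+.$$
By \eqref{eq:T}, $|T|\leq j(j+1)+2\kappa$. Together with the AM--GM inequality, this gives
\begin{equation}\label{eq:L}
j(j+1)\mu\leq|T|L,\qquad L\leq 1+\frac{(\mu+2j)^2}{8\mu}.
\end{equation}

We have $\mu>b\geq a+2j+1\geq 2j+5$, so $L<\mu/2$. If $j\geq 2$, then $|T|\leq 2j+5\leq 2j(j+1)$, contrary to \eqref{eq:L}. Thus $j=1$ and $|T|\leq\min\{7,p\}\leq\min\{7,b-2\}$. If $\mu\geq 10$, then $L\leq 7\mu/25$, and so $|T|L<2\mu$. If $\mu<10$, put $\xi=\mu-b\in(0,3)$. Since $7\xi^2-18\xi+20>0$, we have
$$L\leq 1+(\xi+1)\Big(1-\frac{\xi}{5}\Big)<2+\frac{4+2\xi}{7},$$
and so $|T|L<2(b-2)+4+2\xi=2\mu$. Both conclusions contradict \eqref{eq:L}.

{\flushleft\bf Case 2.} $\tau\geq m/2$ and $a\leq 9$.

\medskip
We assert that
\begin{equation}\label{eq:low}
e(H)\geq\Big\lfloor\frac{(m+1)^2}{4}\Big\rfloor-r.
\end{equation}
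If $\tau=m/2$, this is Claim 1 for a maximum clique. If $\tau>m/2$, it follows from Lemma \ref{lem:edges} unless $\kappa=3$ and $\Delta\leq (m-3)/2$. In that situation $m\geq 10$, so Lemma \ref{lem:edges}(ii) gives $e(H)\geq m^2/4-3$. But $D\leq m/2-6/m$ and $\Delta<m/2-6/m$, so \eqref{eq:hsf} gives $e(H)<m^2/4-3$. Thus \eqref{eq:low} holds.

By Claim 2 and $\theta<a$, we have $2e(H)<D_0m+a(b-D_0)$. Let $\chi\in\{0,1\}$ be the parity of $x$. Comparing with \eqref{eq:low}, we obtain
$$\Psi:=a(4-x)+\frac{x^2}{2}+2x-2\kappa-12+\chi+\frac{x(x^2+4\kappa)}{4a+2x}<0.$$
Recall that $\kappa+2\leq a\leq 9$.
\begin{itemize}
\item If $x=0$, then $\Psi=4a-2\kappa-12\geq 0$.
\item If $x=1$, then $\Psi=0$ for $(a,\kappa)=(4,2)$, and $\Psi>3a-29/2>0$ for $a\geq 5$.
\item If $x=2$ and $a\geq\kappa+3$, then $\Psi>2a-2\kappa-6\geq 0$.
\item If $x=3$, then $\Psi\geq 3/2-\kappa+(9+4\kappa)/14\geq 0$.
\item If $x\geq 4$, then $\Psi$ decreases in both $a$ and $\kappa$, so
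$$\Psi\geq\Big(\frac{x^2}{2}-7x+18\Big)+\chi+\frac{x(x^2+12)}{36+2x}.$$
For $x=4,5,6$, the right side equals $6/11$, $12/23$ and $0$. For $x\geq 7$, it is at least $-13/2+427/50>0$.
\end{itemize}
Hence $x=2$ and $(\kappa,a,b)$ is $(2,4,6)$ or $(3,5,7)$. Substitute $c=\mu-m+\theta$ in \eqref{eq:cubic} and solve for $\theta$. Then \eqref{eq:hsf} gives, respectively,
$$2e(H)\leq\frac{(\mu+6)(44\mu-200)}{\mu^2-20}<50,\qquad 2e(H)\leq\frac{(\mu+7)(64\mu-348)}{\mu^2-29}<72.$$
The strict inequalities hold because $6\mu^2-64\mu+200$ and $8\mu^2-100\mu+348$ have negative discriminants. But \eqref{eq:low} gives $e(H)\geq 25$ and $e(H)\geq 36$, respectively, a contradiction.

{\flushleft\bf Case 3.} $\tau\geq m/2$ and $a\geq 10$.

\medskip
For $\pi\in[0,1]^V$ and a maximal clique $C$, put
$$F(\pi)=\sum_{uv\in E(H)}\pi_u\pi_v,\quad k=n-\pi(V),\quad \sigma_C=\pi(V\setminus C),\quad\beta_C=\pi(C)-d+3.$$
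Thus $\sigma_C+\beta_C=m+1-k$. Let $P$ be the polytope of all $\pi\in[0,1]^V$ with $k\leq a-r$. Since $a\geq r+4$, every $\pi\in P$ satisfies
\begin{equation}\label{eq:half}
\frac{m-k}{2}\geq\frac x2+r+2.
\end{equation}
In particular, $\beta_C\geq\sigma_C$ implies $\beta_C>2$, and hence $|C|\geq d$.

{\flushleft\bf Claim 3.} Let $\pi\in P$.
\begin{itemize}
\item[(i)] $F(\pi)\geq\sigma_C\beta_C-r$ for every maximal clique $C$ with $|C|\geq d$.
\item[(ii)] If $\sigma_C>\beta_C$ for every maximal clique $C$, then $F(\pi)\geq (m-k)^2/4+x/2$.
\end{itemize}

We use pipage rounding \cite{AS}. If a point of $P$ has two fractional coordinates, vary them with their sum fixed. If it has just one, vary that coordinate over $[0,1]$; this stays in $P$ because $a-r$ is an integer. Either way we get a segment in $P$ whose ends have fewer fractional coordinates, and $F$ is concave on it. From any point of a segment, a concave function is non-increasing towards one of the ends.

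For (i), note that $F-\sigma_C\beta_C$ is non-increasing in $\pi_v$ for $v\in C$, because $N_H(v)\subseteq V\setminus C$. So we may assume that $\pi=1$ on $C$. Then $\sigma_C\beta_C=(q+2)\sigma_C$ is linear in the other coordinates. Rounding reduces (i) to integral $\pi$, where it is Claim 1.

For (ii), the function $\Phi=F-(m+1-k)^2/4$ is also concave on the segments. Move along them without increasing $\Phi$, and stop as soon as $\sigma_C=\beta_C$ for some $C$ or the point is integral. In the first case, $\Phi\geq-r$ by (i). In the second case, the point is the indicator vector of a set $U$ with $\tau(G[U])=\min_C\sigma_C\geq (m+1-k)/2$. Lemma \ref{lem:edges}, applied to $G[U]$, then gives $\Phi\geq-r-9/4$. So this bound holds at the starting point, that is,
$$F(\pi)\geq\frac{(m-k)^2}{4}+\frac{m-k}{2}-r-2.$$
Now \eqref{eq:half} proves Claim 3.

\medskip
We construct a point of $P$ from the Perron vector. Let $J$ be a set of $m$ vertices with the smallest entries of $z$. Put
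$$\zeta=\max_{v\in J}z_v,\qquad \psi_v=(1-z_v/\zeta)_+,\qquad k_1=\psi(V).$$
Then $\psi$ vanishes outside $J$, and $\zeta(m-k_1)=z(J)\geq m-\theta$. Since $\zeta\leq 1$, we have $k_1\leq\theta$. Let $\lambda$ be the largest number in $[0,1]$ with $\lambda k_1\leq a-r$, so that $1-\lambda\leq r/a$. From now on, fix
$$\varphi=\lambda\psi,\qquad\pi=\one-\varphi\in P,\qquad k=\lambda k_1,\qquad \nu=\sum_{v\in J}\Big(\varphi_v-\frac km\Big)^2.$$

We first show that
\begin{equation}\label{eq:Flow}
F(\pi)\geq\frac{(m-k)^2}{4}-\frac{m\nu}{4}+\frac x2.
\end{equation}
By Claim 3(ii), we may assume that $\beta_C\geq\sigma_C$ for some $C$. Put $\alpha=\beta_C-1-\sigma_C\geq-1$. Claim 3(i) gives
$$F(\pi)\geq\frac{(m-k)^2}{4}-\frac{\alpha^2}{4}+\sigma_C-r.$$
If $\alpha\leq 0$, then $\sigma_C\geq (m-k)/2$, and \eqref{eq:Flow} follows from \eqref{eq:half}. Suppose that $\alpha>0$. Since $p\geq\tau\geq m/2$, we have $\sigma_C\geq p-k\geq x/2+r$. By the Cauchy--Schwarz inequality on $J$,
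$$\alpha=m-2p+\varphi(S)-\varphi(C)\leq m-2p+\sqrt{m\nu}+\frac km\big(2|S\cap J|-m\big)\leq\sqrt{m\nu}.$$
So \eqref{eq:Flow} holds here too.

Next we bound $F(\pi)$ from above. Let $y=\one-\psi$, so that $0\leq y\leq z/\zeta$. Recall that $1/\zeta\leq (m-k_1)/(m-\theta)$, and note that $f_v=1-\zeta+\zeta\psi_v$ for $v\in J$. By \eqref{eq:eig} and \eqref{eq:hsf},
\begin{align*}
\one^TA(H)\one&\leq Dm+\theta(b-D),\\
\one^TA(H)y&\leq\frac{\mu\theta}{\zeta}\leq D(m-k_1),\\
y^TA(H)y&\leq\frac{\mu}{\zeta}\,y^Tf=\mu\Big(\frac{\theta-k_1}{\zeta}+k_1-\sum_v\psi_v^2\Big)
\leq\frac{D(m-k_1)^2}{m}-\mu\Big(\sum_v\psi_v^2-\frac{k_1^2}{m}\Big).
\end{align*}
Since $\pi=(1-\lambda)\one+\lambda y$, these combine to
$$2F(\pi)\leq\frac{D(m-k)^2}{m}+(1-\lambda)^2\theta(b-D)-\mu\nu.$$
Here
$$(1-\lambda)^2\theta\leq\frac{r^2}{a},\qquad\frac{(m-k)^2}{m^2}\geq\Big(\frac{a+r}{2a}\Big)^2\geq\frac ra.$$
So the coefficient of $D$ is positive, and we may replace $D$ by $D_0$. Using $b-D_0=x/2+2s/m$ and $\mu\geq m/2$, we obtain
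\begin{equation}\label{eq:Fup}
F(\pi)\leq\frac{(m-k)^2}{4}-\frac{m\nu}{4}+\frac ra\Big(\frac{rx}{4}-\Big(1-\frac rm\Big)s\Big).
\end{equation}
Finally, $r\leq 6$, $m\geq 20$ and $21x^2-80x+168>0$, so
$$\frac{rx}{4}-\Big(1-\frac rm\Big)s\leq\frac{3x}{2}-\frac{7}{10}\Big(2+\frac{x^2}{4}\Big)<\frac{5x}{6}.$$
As $r/a\leq 3/5$, the last term of \eqref{eq:Fup} is less than $x/2$. This contradicts \eqref{eq:Flow} and completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Suppose that $G$ is not rigid in $\R^d$, and let $G'$ be its closure. Then $G'$ is non-complete, $2$-admissible and $d$-connected. It has minimum degree at least $\delta$, and $\rho(G')\geq\rho(G)\geq\rho(\Gamma^2_{\delta-d+3})$. By Lemma \ref{lem:key}, $G'\cong\Gamma^2_{\delta-d+3}$. Hence $\rho(G)=\rho(G')$, and so $G=G'$ because $G'$ is connected.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

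A pair $u,v$ is \textit{weakly globally linked} in $G$ if there is a generic framework $(G,\mathbf p)$ in $\R^d$ such that $u$ and $v$ are at the same distance in all frameworks equivalent to it. We use two results of Jord\'an and Vill\'anyi, in the same way as \cite{Vil}.

\begin{lem}[See \cite{JV} and {\cite[Lemmas 2.3 and 2.4]{Vil}}]\label{lem:wgl}
Let $u$ and $v$ be non-adjacent vertices of $G$.
\begin{itemize}
\item[(i)] If $u,v$ are weakly globally linked in $G$ and $G+uv$ is globally rigid, then $G$ is globally rigid.
\item[(ii)] If $u,v\in U\subseteq V$ are linked in $G[U]$, and $G$ has a $u$--$v$ path with no internal vertex in $U$, then $u,v$ are weakly globally linked in $G$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:max}
Let $G$ be a $(d+1)$-connected graph that is edge-maximal among the graphs on $V$ that are not globally rigid in $\R^d$. Then $G$ is $3$-admissible.
\end{lem}

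\begin{proof}
By Lemma \ref{lem:wgl}(i), no non-adjacent pair is weakly globally linked in $G$. Suppose that $U$ induces $K_{d+2}-uv$. Then $u,v$ are linked in $G[U]$, and $G-(U\setminus\{u,v\})$ is connected. This contradicts Lemma \ref{lem:wgl}(ii), so (A1) holds. Taking $U=V\setminus\{w\}$ in Lemma \ref{lem:wgl}(ii) gives the first part of (A2).

For the second part, let $G[U]$ be rigid and non-complete. We must show that every vertex outside $U$ is simplicial. All pairs in $U$ are linked in $G[U]$. So, by Lemma \ref{lem:wgl}(ii), the set $N_G(X)$ of neighbors in $U$ of each component $X$ of $G-U$ is a clique. Let $G^+$ be obtained from $G$ by making each set $X\cup N_G(X)$ a clique.

The graph $G[U]$ is not globally rigid, since otherwise its non-adjacent pairs would be weakly globally linked in $G$. Hence, for every generic $\mathbf p:V\to\R^d$, some framework $(G[U],\mathbf q)$ is equivalent but not congruent to $(G[U],\mathbf p|_U)$. On each clique $N_G(X)$, the map $\mathbf q$ is the composition of $\mathbf p$ with an isometry of $\R^d$. Extend $\mathbf q$ to $X$ by the same isometry. Then $(G^+,\mathbf q)$ is equivalent but not congruent to $(G^+,\mathbf p)$. Thus $G^+$ is not globally rigid, and $G^+=G$ by maximality. So every vertex outside $U$ is simplicial.
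\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Suppose that $G$ is not globally rigid in $\R^d$. Let $G'$ be an edge-maximal supergraph of $G$ on $V$ that is not globally rigid. Then $G'$ is non-complete and $(d+1)$-connected, it has minimum degree at least $\delta$, and $\rho(G')\geq\rho(G)\geq\rho(\Gamma^3_{\delta-d+3})$. By Lemmas \ref{lem:max} and \ref{lem:key}, $G'\cong\Gamma^3_{\delta-d+3}$. Hence $\rho(G)=\rho(G')$, and so $G=G'$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We need Whiteley's coning theorem.

\begin{lem}[See \cite{W83}]\label{lem:cone}
A graph $G$ is rigid in $\R^d$ if and only if $K_1\nabla G$ is rigid in $\R^{d+1}$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Let $\kappa\leq\ell\leq m/2$. The graph $B^\kappa_{m,\ell}$ is $\kappa$-connected, so $\Gamma^\kappa_\ell$ is $(d+\kappa-2)$-connected. Its minimum degree is $d+\ell-3$ if $\ell>\kappa$, and $d+\kappa-2$ if $\ell=\kappa$. Since
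$$\rk_2(B^2_{m,\ell})\leq(2\ell-3)+(2(m-\ell)-3)+2<2m-3,$$
Lemma \ref{lem:cone} shows that $\Gamma^2_\ell$ is not rigid in $\R^d$. Deleting a matching edge from $\Gamma^3_\ell$ leaves $\Gamma^2_\ell$, so $\Gamma^3_\ell$ is not globally rigid in $\R^d$ by Hendrickson's theorem \cite{Hen}. Taking $\ell=\delta-d+3$ proves the first assertion.

Now let $\delta=d+\kappa-2$ and $n\geq 2\delta-d+4$. Then $\delta-d+3=\kappa+1$ and $m\geq 2\kappa+2$. The graph $\Gamma^\kappa_\kappa$ has minimum degree $\delta$, and $\rho(\Gamma^\kappa_\kappa)>\rho(\Gamma^\kappa_{\kappa+1})$ by Lemma \ref{lem:move}. So it is a counterexample to the statement of Theorem \ref{thm1} if $\kappa=2$, and to that of Theorem \ref{thm2} if $\kappa=3$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} A.A. Ageev, M.I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, J. Comb. Optim. 8 (2004) 307--328.

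\bibitem{AR} L. Asimow, B. Roth, The rigidity of graphs, Trans. Amer. Math. Soc. 245 (1978) 279--289.

\bibitem{BDGGL} J. Brakensiek, M. Dhar, J. Gao, S. Gopi, M. Larson, Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes, arXiv:2405.00778.

\bibitem{CDG} S.M. Cioab\u a, S. Dewar, X. Gu, Spectral conditions for graph rigidity in the Euclidean plane, Discrete Math. 344 (2021) 112527.

\bibitem{Con} R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005) 549--563.

\bibitem{FHL} D. Fan, X. Huang, H. Lin, Spectral radius conditions for the rigidity of graphs, Electron. J. Combin. 30(2) (2023) \#P2.14. Preprint version: Spectral radius and (globally) rigidity of graphs in $R^2$, arXiv:2205.13393.

\bibitem{GHT} S.J. Gortler, A.D. Healy, D.P. Thurston, Characterizing generic global rigidity, Amer. J. Math. 132 (2010) 897--939.

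\bibitem{Hen} B. Hendrickson, Conditions for unique graph realizations, SIAM J. Comput. 21 (1992) 65--84.

\bibitem{HSF} Y. Hong, J.-L. Shu, K. Fang, A sharp upper bound of the spectral radius of graphs, J. Combin. Theory Ser. B 81 (2001) 177--183.

\bibitem{JJ} B. Jackson, T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, J. Combin. Theory Ser. B 94 (2005) 1--29.

\bibitem{JT} B. Jackson, S. Tanigawa, Symmetric tensor matroids, dual rigidity matroids, and the maximality conjecture, arXiv:2503.14780.

\bibitem{JLV} T. Jord\'an, X. Liu, S. Vill\'anyi, Degree sum conditions for graph rigidity, arXiv:2510.25689.

\bibitem{JV} T. Jord\'an, S. Vill\'anyi, Globally linked pairs of vertices in generic frameworks, arXiv:2307.04451.

\bibitem{KLM} M. Krivelevich, A. Lew, P. Michaeli, Minimum degree conditions for graph rigidity, arXiv:2412.14364.

\bibitem{KLM2} M. Krivelevich, A. Lew, P. Michaeli, Rigidity of expanders and pseudorandom graphs, arXiv:2608.21058.

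\bibitem{Laman} G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970) 331--340.

\bibitem{LY} L. Lov\'asz, Y. Yemini, On generic rigidity in the plane, SIAM J. Algebraic Discrete Methods 3 (1982) 91--98.

\bibitem{Nik} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, Combin. Probab. Comput. 11 (2002) 179--189.

\bibitem{TZ} X. Tang, W. Zhang, Spectral radius and edge-disjoint connected factors of graphs, arXiv:2605.23737.

\bibitem{Vil} S. Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\R^d$, arXiv:2312.02028.

\bibitem{W83} W. Whiteley, Cones, infinity and 1-story buildings, Structural Topology 8 (1983) 53--70.

\bibitem{W96} W. Whiteley, Some matroids from discrete applied geometry, Contemp. Math. 197 (1996) 171--311.

\end{thebibliography}

\end{document}
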